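# Inverse Theorems for Distributed Persistence without Labels

Claude

*Autonomous unpublished manuscript*

## Abstract

How much of a data set survives in the persistence diagrams of its small subsamples, once we forget which subsample produced which diagram? The known inverse stability theorems for distributed persistence rely on these labels. We prove inverse theorems that need none.

For any distribution on the unit ball of $\mathbb R^d$, the law of the 1-skeleton Rips diagram of $k$ slightly perturbed sample points determines the distribution, up to isometry, with Wasserstein error $O(\log^{5/2}k/k)$. The exponent of $k$ does not depend on $d$, and it is optimal. Spatial resolution is far better still. For regular distributions, subsamples of size $O(\log^{5/2}(1/\epsilon))$ determine the support, and hence its persistent homology, to within $\epsilon$. A single sample needs polynomially many points in $1/\epsilon$ to resolve this scale. These Euclidean results are stable under perturbation of the law. We also show that subsamples of polylogarithmic size determine a Riemannian manifold of bounded geometry to within $\epsilon$ in the Gromov–Hausdorff distance.

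## 1 Introduction

Subsampling enters topological data analysis in two ways. One can treat a subsample as a stand-in for the whole data set, in which case it must be large enough to cover every feature of interest. Or one can treat the diagrams of many small subsamples as an invariant in their own right. Solomon, Wagner and Bendich [20] showed that this second invariant, *distributed persistence*, has a Lipschitz inverse, provided that each diagram is stored with the subset it came from. Comparing two data sets then requires a correspondence between them. The first open problem of [20] asks what remains true without the labels.

In this paper, we show that the unlabeled invariant:

1. Determines every distribution on the unit ball of $\mathbb R^d$ with Wasserstein error $O(\log^{5/2}k/k)$, where $k$ is the subsample size (Theorem 9 and Corollary 10).
2. Determines the global persistent homology of a regular distribution with error $\exp(-ck^{2/5})$ (Corollary 12).
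3. Determines Riemannian manifolds of bounded geometry at a stretched-exponential rate (Theorem 14).
4. Cannot do substantially better for general distributions. The rate $1/k$ is optimal, and some power of $\log(1/\epsilon)$ is needed to resolve scale $\epsilon$ (Propositions 15 and 16).
5. Can be estimated to the accuracy needed in (2) from quasi-polynomially many diagrams (Proposition 17).

For comparison, one sample of $k$ points approximates a distribution at rate $k^{-1/d}$ for $d\ge3$, and an $m$-dimensional support at rate $(\log k/k)^{1/m}$. The law of the small diagrams therefore sees features far finer than the spacing of any one subsample. Our results concern the information in the invariant. We do not give an efficient reconstruction algorithm.

## 2 The Unlabeled Distributed Topology Problem

For a tuple $x=(x_1,\dots,x_k)$ in a metric space, let $\lambda^1(x)$ be the persistence, in degrees 0 and 1, of the 1-skeleton of its Rips filtration. This is the invariant of [20] with skeleton parameter one.

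Let $\mu$ be a probability measure on the unit ball of $\mathbb R^d$, with $d\ge2$. For $0\le\sigma\le1$, let $\mu_\sigma$ be the law of a point drawn from $\mu$ and displaced uniformly within a ball of radius $\sigma$. We call $\sigma$ the *jitter*. The *unlabeled distributed persistence* of $\mu$ is
$$\overline\Lambda_k^{\sigma}(\mu)=\text{the law of }\lambda^1(x_1,\dots,x_k),\qquad x_i\sim\mu_\sigma\text{ independent}.$$
It is unchanged by isometries. We write $\Delta_k^\sigma(\mu,\nu)$ for the 1-Wasserstein distance between two such laws, with the Bottleneck distance as ground metric. We address unlabeled versions of the three problems that organize [20].

**Problem 1.** Does $\overline\Lambda_k^\sigma$ determine the global topology of $\mu$ for small $k$?

**Problem 2.** How accurately does it determine $\mu$, as a function of $k$?

**Problem 3.** What can be deduced from finitely many sampled diagrams?

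### 2.1 Case Study: Two Necklaces

Simply deleting the labels from the invariant of [20] destroys injectivity. Take a 12-cycle and attach a leaf at each position marked 1 in one of the cyclic words
$$010110011010,\qquad 101001100101.$$
The two graphs are not isomorphic, since only the first word contains the palindrome $110011$. Place adjacent vertices at distance $1$ and all other pairs at distance $1+t$. For small $t>0$ these metrics are perturbations of a regular simplex, so they are non-congruent point clouds in $\mathbb R^{17}$.

The diagram $\lambda^1(S)$ of a subset depends only on $|S|$, on the number $e(S)$ of graph edges in $S$, and on whether $S$ contains the cycle. The subsets containing the cycle contribute $x^{12}y^{12}(1+xy)^6$ to $\sum_S x^{|S|}y^{e(S)}$ in both graphs. The whole sum is the trace of the corresponding word in the matrices
$$M_0=\begin{pmatrix}1&0\\0&x\end{pmatrix}\begin{pmatrix}1&1\\1&y\end{pmatrix},\qquad M_1=\begin{pmatrix}1+x&0\\0&x+x^2y\end{pmatrix}\begin{pmatrix}1&1\\1&y\end{pmatrix}.$$
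With $P=M_0M_1$ and $Q=M_1M_0$, the two words are $PPQPQQ$ and $QQPQPP$. The trace of a word in two $2\times2$ matrices is a polynomial in their traces, their determinants and the trace of their product. Exchanging $P$ and $Q$ preserves all five quantities, so the two sums agree.

The clouds therefore have the same multiset of diagrams at *every* subset size. This example depends on exact coincidences among distances, which an arbitrarily small jitter removes. No jitter is needed for measures that have a density.

## 3 Prior Work on Distributed Topology

Laws of diagrams of subsamples were introduced by Blumberg et al. [5] and Chazal et al. [9], who proved forward stability. Gómez and Mémoli [11] related them to Gromov's curvature sets and measures, and Bleher et al. [4] study laws of general $k$-point invariants. The inverse theorems of [20] are labeled. Beers et al. [3] give conditions under which a generic point cloud is determined by its own barcode.

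Gromov's reconstruction theorem [13] states that the laws of the random $k\times k$ distance matrices, for all $k$, determine a metric measure space. For a single $k$, comparing empirical measures gives the polynomial rates quoted in the introduction. To our knowledge, no faster rates were available for the classes considered here, even given the full distance matrices.

There are exact results for finite sets. Alon, Caro, Krasikov and Roditty [1] proved logarithmic bounds for reconstruction from subsets under a group action. Pebody, Radcliffe and Scott [18] showed that subsets of at most 18 points suffice in the plane. Those arguments use exact counts, and Proposition 15 shows that no fixed size gives exact reconstruction of measures. Related questions arise for higher-order correlations of functions [14] and in orbit recovery [2].

Several ingredients below are borrowed.

- Generic point clouds are determined by their unordered distances, by a theorem of Boutin and Kemper [6]. Proposition 6 is a quantitative version, proved with a rigidity argument in the spirit of [12].
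- The Localization Lemma combines a robust form of the halving argument for witness sets [16] with the standard use of Chebyshev polynomials in moment problems, as in [23].
- Finite systems of distance coordinates on manifolds appear in [15].
- Our lower bounds adapt the familiar examples of functions with sparse spectrum and equal low-order correlations.

## 4 Background

We assume familiarity with persistent homology. The diagram $\lambda^1(x)$ has a simple description. Each edge of a minimum spanning tree ends a degree-0 bar, and every other edge starts an infinite degree-1 bar. Thus $\lambda^1(x)$ records all $\binom k2$ distances, but not the pairs to which they belong.

If $d_B(\lambda^1(x),\lambda^1(y))\le t$, then *some bijection between the edges of $x$ and of $y$ changes each length by at most $2t$*. Indeed, infinite bars must be matched with one another. Unmatched finite bars have length at most $2t$, and there are equally many on each side if we count bars of length zero.

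We use the following standard results.

- **Stability** [8, 10]. Changing the filtration values on a fixed complex by at most $t$ changes its diagrams by at most $t$. The Čech diagrams of compact Euclidean sets differ by at most their Hausdorff distance. The Rips diagrams of compact metric spaces differ by at most $2d_{GH}$.
- **Strassen's theorem** [21]. If $\mu(K)\le\nu(K^\epsilon)+\eta$ for all closed $K$, where $K^\epsilon$ is the closed $\epsilon$-neighborhood, then some coupling has $\Pr(|x-y|>\epsilon)\le\eta$.
- **Sublevel sets** [7]. For a nonzero polynomial $P$ of degree at most $n$ and a bounded domain, the volume of $\{|P|\le t\}$ is $O(t^{1/n})$.
- **Gram matrices.** For real $k\times d$ matrices $X,Y$, we have $\min_{R\in O(d)}\|X-YR\|_F^2\le\|XX^T-YY^T\|_1$, where $\|\cdot\|_1$ is the trace norm. This follows from the Powers–Størmer inequality [19].
- **Whitney's theorem** [22]. For $k\ge5$, a permutation of the edges of the complete graph on $k$ vertices that preserves adjacency comes from a permutation of the vertices.

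## 5 Theoretical Results

Except in Section 5.5, $\mu$ and $\nu$ are probability measures on the unit ball of $\mathbb R^d$. The letters $C,c$ denote positive constants that depend only on $d$ and may change from line to line. We write $g\nu$ for the image of $\nu$ under an isometry $g$.

### 5.1 Stability

**Proposition 4.** $\Delta_k^\sigma(\mu,\nu)\le2k\min_gW_1(\mu,g\nu)$.

*Proof.* Draw $k$ independent pairs $(x_i,y_i)$ from an optimal coupling of $\mu$ and $g\nu$, and give both points of each pair the same jitter. Edge lengths differ by at most $2\sum_i|x_i-y_i|$, and stability applies. ∎

### 5.2 Recovering the Labels

We first recover the shape of each individual subsample from its diagram. This says nothing yet about how different subsamples fit together.

**Definition 5.** Let $\delta_k(\mu,\nu)$ be the infimum, over couplings of $x\sim\mu^{\otimes k}$ and $y\sim\nu^{\otimes k}$, of
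$$\mathbb E\,\min_{g,\pi}\max_i|x_i-gy_{\pi(i)}|,$$
where $g$ ranges over isometries and $\pi$ over permutations.

**Proposition 6.** Let $k\ge d+3$ and $0<\sigma\le1$. If $\Delta=\Delta_k^\sigma(\mu,\nu)\le1$, then
$$\delta_k(\mu_\sigma,\nu_\sigma)\le(k/\sigma)^C\Delta^c.$$
If $\mu,\nu$ have densities and $\Delta_k^0(\mu,\nu)=0$, then $\delta_k(\mu,\nu)=0$.

The proof is in Appendix A.

### 5.3 Inverse Stability

We now come to the main difficulty. Think of every placement $g\mu$ or $g\nu$ as a point whose coordinates are the integrals of a large family of test functions. The $k$-point laws reveal the low-degree moments of these two clouds of placements. We want one placement of each measure such that the two are close in *all* coordinates.

The key observation is that we may choose which placement to look for. By repeatedly passing to the less popular side of a disagreement, we reach a placement that is identified by only logarithmically many coordinates. A polynomial of low degree then detects it, and so must detect a nearby placement of the other measure.

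For a family $J$ of functions on a set $\Omega$, write $|\omega-\omega'|_J=\sup_{f\in J}|f(\omega)-f(\omega')|$.

**Lemma 7 (Localization Lemma).** Let $P$ be a measure of total mass at most 1 on $\Omega=\Omega_0\sqcup\Omega_1$. Let $\mathcal F$ be a family of measurable functions $\Omega\to[-1,1]$, let $J_0\subset\mathcal F$ be finite, and let $\omega_*\in\Omega$. Fix $0<\eta<1$ and an integer $L\ge\max(2,|J_0|)$, and put $D=\lceil48L^{5/2}/\eta\rceil$. Suppose that:

- (Mass property) For every $\omega\in\Omega_i$ with $|\omega-\omega_*|_{J_0}\le\eta$, there is a set $U\subset\Omega_i$ with $P(U)>2^{-L}$ on which $|\,\cdot-\omega|_{\mathcal F}\le\eta/(4L^2)$.
- (Moment property) Every product $F$ of at most $D$ members of $\mathcal F$, including the empty product, satisfies $\left|\int_{\Omega_0}F\,dP-\int_{\Omega_1}F\,dP\right|<3^{-D}$.

Then there are $\omega\in\Omega_0$ and $\omega'\in\Omega_1$ with $|\omega-\omega'|_{\mathcal F}\le\eta$.

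The proof is in Appendix B. The size of $\mathcal F$ plays no role, which is why the rates below escape the curse of dimensionality.

**Definition 8.** Let $A\ge2$. An *$A$-test family* for $\mu,\nu$ is a family $\mathcal T$ of functions on $\mathbb R^d$, closed under composition with isometries, such that each $\varphi\in\mathcal T$ is $A$-Lipschitz and satisfies $|\varphi|\le A$, $|\int\varphi\,d\mu|\le1$ and $|\int\varphi\,d\nu|\le1$.

**Theorem 9.** There are constants $C_d=O(d^6)$ and $K_d$ with the following property. Let $\mathcal T$ be an $A$-test family for $\mu,\nu$, let $0<\eta<1/2$, and take
$$k\ge\frac{C_d}{\eta}\log^{5/2}\frac A\eta,\qquad 0\le\sigma\le\frac\eta{4A}.$$
If $\sigma=0$, assume that $\mu$ and $\nu$ have densities. Suppose that
$$\Delta_k^\sigma(\mu,\nu)\le\sigma^{K_dk}.\tag{$*$}$$
Then there is an isometry $g$ such that
$$\Big|\int\varphi\,d\mu-\int\varphi\,d(g\nu)\Big|\le\eta\qquad\text{for all }\varphi\in\mathcal T.$$

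The proof is in Appendix C. Below, hypothesis $(*)$ always includes the assumption of densities when $\sigma=0$. The parameter $A$ measures how fine the tests are, and it enters $k$ only through a logarithm.

**Corollary 10.** Let $0<\epsilon,\eta<1/2$. Suppose that $(*)$ holds with $k\ge C\eta^{-1}\log^{5/2}(1/(\epsilon\eta))$ and $\sigma\le\epsilon\eta/4$. Then there are an isometry $g$ and a coupling of $x\sim\mu$ and $y\sim\nu$ with
$$\Pr(|x-gy|>\epsilon)\le\eta.$$
In particular, if $(*)$ holds for some $k\ge2$ and $\sigma\le k^{-2}$, then
$$\min_gW_1(\mu,g\nu)\le C\,\frac{\log^{5/2}k}{k}.$$

*Proof.* Let $\mathcal T$ consist of all $(1/\epsilon)$-Lipschitz functions with values in $[0,1]$. Testing against $\max(0,1-\operatorname{dist}(\cdot,K)/\epsilon)$ gives $\mu(K)\le g\nu(K^\epsilon)+\eta$, and Strassen's theorem gives the coupling.

The two supports then come within $\epsilon$ of each other, so $|x-gy|\le5$ always, and $W_1(\mu,g\nu)\le\epsilon+5\eta$. For the last claim, take $\epsilon=\eta=C\log^{5/2}k/k$. If this is at least $1/2$, the claim is trivial. ∎

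**Remark 11.** Together with Proposition 15, this answers Problem 2 up to a logarithmic factor. It assumes no regularity, genericity or absence of symmetry.

### 5.4 Global Topology from Small Subsamples

To control homology we must rule out even one small missing piece of the support. Such a piece has tiny mass, so Corollary 10 would require a large $k$. Theorem 9 avoids this cost, because its tests may be normalized by the mass of a small ball.

**Corollary 12.** Let $0<\epsilon<1/2$, $b\le1$ and $\theta\ge1$. Suppose that, for each of $\mu$ and $\nu$, all balls of radius $2\epsilon$ have mass at most $b$, and all balls of radius $\epsilon$ centered in the support have mass at least $b/\theta$. Suppose that $(*)$ holds with
$$k\ge C\,\theta\log^{5/2}(\theta/\epsilon),\qquad\sigma\le c\,\epsilon^{d+1}/\theta.$$
Then, for some isometry $g$,
$$d_H(\operatorname{supp}\mu,\;g\operatorname{supp}\nu)\le2\epsilon.$$
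The Čech diagrams of the supports therefore differ by at most $2\epsilon$ in every degree. If both supports have reach greater than $6\epsilon$, they are homotopy equivalent.

*Proof.* For $z\in\mathbb R^d$, let $\varphi_z$ equal $1/b$ on $B(z,\epsilon)$, vanish outside $B(z,2\epsilon)$, and interpolate linearly in the radius. These functions form an $A$-test family with $A=1/(b\epsilon)$. The unit ball is covered by $(2/\epsilon)^d$ balls of radius $2\epsilon$, so $A\le(2/\epsilon)^{d+1}$.

Apply Theorem 9 with $\eta=1/(3\theta)$. If $z\in\operatorname{supp}\mu$, then $\int\varphi_z\,d\mu\ge1/\theta$. Hence $\int\varphi_z\,d(g\nu)>0$, and $z$ lies within $2\epsilon$ of $g\operatorname{supp}\nu$. The reverse inclusion follows in the same way, and stability gives the claim about diagrams.

For the last claim, write $X,Y$ for the aligned supports. In the chain $X\subset Y^{2\epsilon}\subset X^{4\epsilon}\subset Y^{6\epsilon}$, both composites of two consecutive inclusions are homotopy equivalences. Hence so is the middle inclusion. ∎

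**Remark 13.** This answers Problem 1. For measures with $ar^m\le\mu(B(x,r))\le a'r^m$ at all points of the support and all $r\le1$, the ratio $\theta$ is independent of $\epsilon$. This covers densities bounded above and below on closed submanifolds, as well as many fractal measures. With sufficiently small jitter, the error is then $\exp(-c'k^{2/5})$, where $c'$ also depends on $a'/a$. Homology inference from one sample of an $m$-manifold of reach $\tau$ uses a number of points of order $\tau^{-m}$, up to a logarithm [17]. Here the subsample size is polylogarithmic in $1/\tau$.

### 5.5 Riemannian Manifolds

The same phenomenon occurs without an ambient space. Placements are replaced by tuples of landmarks, and labels are recovered from tight clusters of different prime sizes.

Let $\mathcal M(m,R)$ be the class of closed connected Riemannian $m$-manifolds with $|\sec|\le1$, injectivity radius at least 1, and diameter at most $R$. For $X$ in this class, let $\overline\Lambda_n(X)$ be the law of $\lambda^1$ on $n$ independent uniform points, with geodesic distances and no jitter.

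**Theorem 14.** There are $C,c>0$, depending only on $m$ and $R$, with the following property. If $X,Y\in\mathcal M(m,R)$ and $\overline\Lambda_n(X)=\overline\Lambda_n(Y)$ for all $n\le N$, then
$$d_{GH}(X,Y)\le C\exp(-cN^{1/6}).$$
If instead the random $k\times k$ distance matrices of $X$ and $Y$ have the same law, then $d_{GH}(X,Y)\le C\exp(-ck^{2/5})$.

The proof is in Appendix D. The second statement is a stretched-exponential rate in Gromov's reconstruction theorem for this class.

### 5.6 Lower Bounds

Both parameters in Corollary 10 are needed. In each example below, the $k$-point samples have the same law up to congruence. The bounds therefore apply to every isometry invariant of subsamples, with any jitter. The proofs are in Appendix E.

**Proposition 15.** For all $d,k\ge2$ there are $\mu,\nu$ with $\delta_k(\mu,\nu)=0$ and
$$\min_gW_1(\mu,g\nu)\ge\frac1{288k}.$$

**Proposition 16.** Let $d=2$, $k\ge2$ and $\epsilon=\exp(-Ck^2\log k)$. There are $\mu,\nu$ with $\delta_k(\mu,\nu)=0$ such that $\Pr(|x-gy|\le\epsilon)<1/2$ for every isometry $g$ and every coupling.

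Thus, for constant $\eta$, the subsample size needed to resolve scale $\epsilon$ in the plane lies between $\log^{1/2-o(1)}(1/\epsilon)$ and $O(\log^{5/2}(1/\epsilon))$.

### 5.7 Probabilistic Results

Since $(*)$ allows an error, it can be verified from finitely many diagrams.

**Proposition 17.** Let $0<\sigma\le1/2$, and let $\widehat\Lambda$ be the empirical law of $n\ge\sigma^{-Ck^3}$ independent draws from $\overline\Lambda_k^\sigma(\mu)$. With probability at least $0.99$, the law $\overline\Lambda_k^\sigma(\mu)$ is within $\frac12\sigma^{K_dk}$ of $\widehat\Lambda$. In that event, every $\nu$ whose invariant is within the same distance of $\widehat\Lambda$ satisfies $(*)$.

*Proof.* A diagram is specified by $\binom k2$ numbers in $[0,4]$. For $t\le1$, we can partition the possible diagrams into $M\le(5/t)^{k^2}$ cells of diameter at most $t$. The expected total variation error of the cell frequencies is at most $\frac12\sqrt{M/n}$. The expected Wasserstein error is therefore at most $t+2\sqrt{M/n}$.

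Take $t=\sigma^{K_dk}/600$, so that $n\ge M/t^2$, and apply Markov's inequality. The last claim is the triangle inequality. ∎

This answers Problem 3. In Corollary 12 with $\theta$ fixed, $\exp(O(\log^{17/2}(1/\epsilon)))$ diagrams suffice, regardless of the size of the underlying data set.

## 6 Conclusion

Labels are not needed for a quantitative inverse theory of distributed persistence. Without them, subsamples of size $k$ locate mass to accuracy about $1/k$ in every dimension. They locate the support of a regular distribution to an accuracy that is exponentially small in a power of $k$. Several problems remain.

- We use the persistence of the 1-skeleton. Do the same rates hold for the ordinary degree-0 and degree-1 barcodes of the full Rips complex, which omit most distances?
- What is the correct power of the logarithm in Corollary 10?
- Can polynomially many diagrams of polylogarithmic size suffice, and can the support be computed from them efficiently?

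## References

1. N. Alon, Y. Caro, I. Krasikov, Y. Roditty. Combinatorial reconstruction problems. *J. Combin. Theory Ser. B* 47, 1989.
2. A. Balanov, T. Bendory, D. Edidin. Orbit recovery under the rigid motions group. arXiv:2512.07405.
3. D. Beers, H. Harrington, J. Leygonie, U. Lim, L. Theran. Fibers of point cloud persistence. arXiv:2411.08201.
4. M. Bleher, M. Gómez, F. Mémoli, M. Neumann, A. Ott. Distributions of metric $n$-point invariants and applications to molecular evolution. arXiv:2610.26070.
5. A. Blumberg, I. Gal, M. Mandell, M. Pancia. Robust statistics, hypothesis testing, and confidence intervals for persistent homology on metric measure spaces. *Found. Comput. Math.* 14, 2014.
6. M. Boutin, G. Kemper. On reconstructing $n$-point configurations from the distribution of distances or areas. *Adv. Appl. Math.* 32, 2004.
7. A. Carbery, J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* 8, 2001.
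8. F. Chazal, V. de Silva, S. Oudot. Persistence stability for geometric complexes. *Geom. Dedicata* 173, 2014.
9. F. Chazal, B. Fasy, F. Lecci, B. Michel, A. Rinaldo, L. Wasserman. Subsampling methods for persistent homology. *ICML*, 2015.
10. D. Cohen-Steiner, H. Edelsbrunner, J. Harer. Stability of persistence diagrams. *Discrete Comput. Geom.* 37, 2007.
11. M. Gómez, F. Mémoli. Curvature sets over persistence diagrams. arXiv:2103.04470.
12. S. Gortler, L. Theran, D. Thurston. Generic unlabeled global rigidity. *Forum Math. Sigma* 7, 2019.
13. M. Gromov. *Metric Structures for Riemannian and Non-Riemannian Spaces*. Birkhäuser, 1999.
14. P. Jaming, M. Kolountzakis. Reconstruction of functions from their triple correlations. arXiv:math/0207051.
15. K. Katz, M. Katz. Bi-Lipschitz approximation by finite-dimensional imbeddings. *Geom. Dedicata* 150, 2011.
16. E. Kushilevitz, N. Linial, Y. Rabinovich, M. Saks. Witness sets for families of binary vectors. *J. Combin. Theory Ser. A* 73, 1996.
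17. P. Niyogi, S. Smale, S. Weinberger. Finding the homology of submanifolds with high confidence from random samples. *Discrete Comput. Geom.* 39, 2008.
18. L. Pebody, A. J. Radcliffe, A. D. Scott. Finite subsets of the plane are 18-reconstructible. *SIAM J. Discrete Math.* 16, 2003.
19. R. Powers, E. Størmer. Free states of the canonical anticommutation relations. *Comm. Math. Phys.* 16, 1970.
20. E. Solomon, A. Wagner, P. Bendich. From geometry to topology: inverse theorems for distributed persistence. *SoCG*, 2022. arXiv:2101.12288.
21. V. Strassen. The existence of probability measures with given marginals. *Ann. Math. Statist.* 36, 1965.
22. H. Whitney. Congruent graphs and the connectivity of graphs. *Amer. J. Math.* 54, 1932.
23. Y. Wu, P. Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. *Ann. Statist.* 47, 2019.

## Appendix A. Proof of Proposition 6

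Put $q=\binom{d+2}2$. By a *clique* we mean the set of $q$ pairs inside a $(d+2)$-element subset of $\{1,\dots,k\}$. The Cayley–Menger determinant is a nonzero polynomial of degree $d+1$ in $q$ variables. It vanishes on the squared distances of any $d+2$ points of $\mathbb R^d$. For an ordered list $E$ of $q$ distinct pairs, let $P_E(x)$ be this determinant evaluated at the squared lengths of those pairs in $x$.

**Step 1: if $E$ is not a clique, then $P_E\not\equiv0$.** Take $x$ in general position, and suppose that the gradients of the $q$ squared lengths satisfy a nontrivial linear relation. At each vertex involved, the edge vectors occurring in the relation are linearly dependent, so there are at least $d+1$ of them. A graph with minimum degree at least $d+1$ and at most $q$ edges is a clique, which is a contradiction.

The gradients are therefore independent. The squared lengths fill an open subset of $\mathbb R^q$, on which the determinant cannot vanish identically.

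**Step 2: a permutation of pairs that sends cliques to cliques comes from a permutation of indices.** Such a permutation is a bijection on cliques. Two adjacent pairs lie in $\binom{k-3}{d-1}$ cliques, and two disjoint pairs lie in $\binom{k-4}{d-2}$. These numbers differ because $k\ge d+3$. Hence adjacency is preserved, and Whitney's theorem applies.

**Step 3: good samples.** Let $x,y\in B(0,2)^k$, and suppose that a bijection from the edges of $y$ to those of $x$ changes lengths by at most $t\le2$. If $E$ is the image of a clique, then $|P_E(x)|\le C_1t$, where $C_1$ depends only on $d$.

Call $x$ *good* if $|P_E(x)|>C_1t$ for every list $E$ that is not a clique. For good $x$, the bijection sends cliques to cliques, so it is a relabeling of the points. After this relabeling, the Gram matrices based at the first point differ entrywise by at most $12t$. Their difference has trace norm at most $12k^{3/2}t$. Some isometry therefore moves each $y_i$ to within $4k\sqrt t$ of $x_i$.

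There are at most $k^{2q}$ lists $E$. Up to renaming variables, the polynomials $P_E$ belong to a finite set that depends only on $d$. Each has degree at most $2d+2$ and involves at most $2q$ points. The density of $\mu_\sigma$ is at most $C\sigma^{-d}$. By Step 1 and the sublevel set estimate,
$$\Pr(x\text{ is not good})\le(k/\sigma)^C\,t^{1/(2d+2)}.$$

**Step 4: conclusion.** Lift an optimal coupling of the diagrams to a coupling of the samples. With probability at least $1-\sqrt\Delta$, the Bottleneck distance is at most $\sqrt\Delta$, and Step 3 applies with $t=2\sqrt\Delta$. The cost in Definition 5 never exceeds 4. Hence
$$\delta_k(\mu_\sigma,\nu_\sigma)\le4k\sqrt t+4\sqrt\Delta+4(k/\sigma)^Ct^{1/(2d+2)},$$
which has the required form.

If $\mu$ has a density, then almost every $x\sim\mu^{\otimes k}$ is good for $t=0$. This gives the last claim. ∎

## Appendix B. Proof of Lemma 7

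Put $s=\eta/(2L)$ and $r_j=(L+1-j)s$.

**Step 1: finding an identifiable point.** We construct centers $\omega_j$ and finite sets $J_j\subset\mathcal F$, starting from $\omega_0=\omega_*$ and $J_0$. Let
$$B_j=\{\omega:|\omega-\omega_j|_{J_j}\le r_j\}.$$
Suppose that $j<L$ and that there are $\omega'\in\Omega$ and $f\in\mathcal F$ with
$$|\omega'-\omega_j|_{J_j}\le s,\qquad|f(\omega')-f(\omega_j)|>\eta.$$
Set $J_{j+1}=J_j\cup\{f\}$, and consider the $J_{j+1}$-balls of radius $r_{j+1}$ around $\omega_j$ and $\omega'$. Both lie in $B_j$, since $r_{j+1}+s=r_j$. They are disjoint, since $2r_{j+1}\le\eta$. Let $\omega_{j+1}$ be the center of the one with smaller mass. Then $P(B_{j+1})\le P(B_j)/2$.

Each step moves the center by at most $s$ in the $J_0$-coordinates, so every center is within $\eta/2$ of $\omega_*$ in those coordinates. If the construction reached $j=L$, we would have $P(B_L)\le2^{-L}$. But $B_L$ has radius $s\ge\eta/(4L^2)$, which contradicts the mass property.

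The construction therefore stops at a center $\omega$ and a set $J$ with $|J|\le2L$, such that
$$|\omega'-\omega|_J\le s\quad\Longrightarrow\quad|\omega'-\omega|_{\mathcal F}\le\eta.\tag{1}$$

**Step 2: detecting it.** By symmetry, assume $\omega\in\Omega_0$. By (1), it suffices to find $\omega'\in\Omega_1$ with $|\omega'-\omega|_J\le s$. Suppose that there is none. Define
$$u=\frac1{8L}\sum_{f\in J}(f-f(\omega))^2,\qquad\gamma=\frac{s^2}{8L}=\frac{\eta^2}{32L^3}.$$
Then $0\le u\le1$ everywhere, and $u>\gamma$ on $\Omega_1$. On the set $U$ that the mass property provides for $\omega$, we have $u\le\eta^2/(64L^4)\le\gamma/2$.

Let $T_n$ be the Chebyshev polynomial of degree $n=\lceil4L/\sqrt\gamma\rceil$, and note that $2n\le D$. Set
$$Q=T_n\!\left(\frac{1+\gamma-2u}{1-\gamma}\right).$$
Then $Q\ge-1$ everywhere, and $|Q|\le1$ on $\Omega_1$. On $U$,
$$Q\ge T_n(1+\gamma)\ge\tfrac12\big(1+\sqrt{2\gamma}\big)^n\ge\tfrac12e^{2L}.$$
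Since $L\ge2$, it follows that
$$\int_{\Omega_0}Q\,dP-\int_{\Omega_1}Q\,dP\ge2^{-L-1}e^{2L}-1\ge1.\tag{2}$$

On the other hand, $Q$ is a polynomial of degree at most $D$ in the members of $J$. The sum of the absolute values of the coefficients is at most 1 for $u$, and at most 4 for the argument of $T_n$. By the recurrence $T_{j+1}(y)=2yT_j(y)-T_{j-1}(y)$, it is at most $9^n\le3^D$ for $Q$. The moment property now makes the left side of (2) less than 1, a contradiction. ∎

## Appendix C. Proof of Theorem 9

The family $\mathcal T$ is also an $A$-test family for $\mu_\sigma,\nu_\sigma$, because it is closed under translations. Jitter changes each test integral by at most $A\sigma\le\eta/4$. It therefore suffices to align $\mu_\sigma$ and $\nu_\sigma$ with error $\eta/2$.

Let $\mu_0$ and $\mu_1$ be the translates of $\mu_\sigma$ and $\nu_\sigma$ that have mean zero. They are supported in $B(0,4)$. If $\sigma>0$, then $6A\le1/\sigma$ and $k\le\sigma^{-k}$. For a large enough $K_d$, Proposition 6 and $(*)$ give
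$$\delta_k(\mu_0,\mu_1)\le(6A)^{-k}.\tag{3}$$
If $\sigma=0$, the left side of (3) vanishes.

**The space of placements.** Write isometries as $gx=Rx+v$. Let $dg=dR\,dv$, where $dR$ is the Haar probability measure on $O(d)$. The measure $dg$ is invariant under both left and right multiplication.

Choose a 1-Lipschitz function $\chi:\mathbb R^d\to[0,1]$ that equals 1 on $B(0,6)$ and vanishes outside $B(0,7)$. For $i=0,1$, let $\Omega_i$ be a copy of $\{g:|v|\le11\}$, with measure
$$dP=\kappa\Big(\int\chi\,d(g\mu_i)\Big)dg,\qquad\kappa=\frac1{2\operatorname{vol}B(0,11)}.$$
The total mass is at most 1. The weight vanishes for $|v|>11$, so integrals over $\Omega_i$ may be taken over the whole group.

Each function $\varphi$ on $\mathbb R^d$ defines a function on $\Omega$, given on $\Omega_i$ by $g\mapsto\int\varphi\,d(g\mu_i)$. Let $\mathcal F$ consist of the functions defined by the members of $\mathcal T$ and by the $d$ coordinate functions divided by 11. We truncate the latter at $\pm2$, which does not affect them on $B(0,15)$. They define the functions $v_j/11$, and these form $J_0$. All members of $\mathcal F$ take values in $[-1,1]$.

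Take $\omega_*$ to be the identity in $\Omega_0$. We apply Lemma 7 with accuracy $\eta_0=\eta/(22\sqrt d)$.

**Mass property.** If $|g-\omega_*|_{J_0}\le\eta_0$, then $|v|\le1$. Put $\rho=\eta_0/(20AL^2)$, and let $U$ consist of all $(R',v')$ with $\|R'-R\|\le\rho$ in operator norm and $|v'-v|\le\rho$.

Such a change moves each point of $B(0,4)$ by at most $5\rho$. It therefore changes each member of $\mathcal F$ by at most $\eta_0/(4L^2)$. Moreover, the weight $\int\chi\,d(g'\mu_i)$ equals 1 for all $g'\in U$.

A volume argument covers $O(d)$ by $(3/\rho)^{d^2}$ balls of radius $\rho$ centered in $O(d)$, and these all have the same measure. Thus
$$P(U)\ge\tfrac12(\rho/3)^{d^2}(\rho/11)^d.$$
This exceeds $2^{-L}$ for $L=\lceil C_0d^2\log(dA/\eta)\rceil$, where $C_0$ is an absolute constant. The resulting degree is
$$D=O\big(d^{11/2}\,\eta^{-1}\log^{5/2}(dA/\eta)\big).$$
Hence some $C_d=O(d^6)$ ensures $k\ge D+1$, as well as the condition $k\ge d+3$ used for (3).

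**Moment property.** Consider a product of $j\le D$ members of $\mathcal F$, defined by $\varphi_1,\dots,\varphi_j$. Its integral over $\Omega_i$ is the expectation, for independent points $x_0,\dots,x_j\sim\mu_i$, of
$$H(x_0,\dots,x_j)=\kappa\int\chi(gx_0)\prod_{l=1}^j\varphi_l(gx_l)\,dg.$$
The function $H$ is invariant under isometries, by right invariance of $dg$.

The integrand is $kA^k$-Lipschitz with respect to the largest displacement of a point. For any two configurations, the two integrands vanish outside a set of $\kappa\,dg$-measure at most 1. So $H$ is also $kA^k$-Lipschitz.

Average $H$ over all ordered choices of $j+1$ distinct indices out of $k$. The result is a symmetric function of $k$ points with the same expectation, invariance and Lipschitz constant. By (3), the two expectations differ by at most
$$kA^k(6A)^{-k}<3^{-k}\le3^{-D}.$$

Lemma 7 now gives isometries $g_0,g_1$ such that $g_0\mu_0$ and $g_1\mu_1$ agree to within $\eta_0\le\eta/2$ on every member of $\mathcal T$. Since $\mathcal T$ is closed under isometries, the same holds for $\mu_0$ and $g_0^{-1}g_1\mu_1$. ∎

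## Appendix D. Proof of Theorem 14

Here constants depend on $m$ and $R$. Write $\mu$ for the normalized volume on either manifold. By volume comparison, $cr^m\le\mu(B(x,r))\le Cr^m$ for $r\le1$.

**Step 1: from diagrams to distance matrices.** Let $p_1,\dots,p_k$ be the first $k\ge3$ primes, and suppose that $N_k=\sum_ip_i\le N$. We show that the $k\times k$ distance matrices of $X$ and $Y$ have the same law.

Spheres have measure zero, so the off-diagonal entries are almost surely positive and distinct for distinct pairs. It suffices to test against a continuous function $\Psi$ with compact support among such matrices. Choose $\gamma>0$ so that, on this support, the entries are at least $2\gamma$ and mutually at least $2\gamma$ apart.

For $\rho<\gamma/20$, say that the diagram of $N_k$ points is *$\rho$-readable* if:

- exactly $k$ degree-0 classes are alive at scale $\rho$;
- the edge lengths exceeding $\rho$ are all at least $\gamma$, and they split into groups of sizes $p_ip_j$, one for each $i<j$;
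- each group has diameter at most $2\rho$, and distinct groups are at least $\gamma$ apart.

For a readable diagram, let $A_{ij}$ be the smallest length in the group of size $p_ip_j$. Define $\Psi_\rho=\Psi(A)$ on readable diagrams and $\Psi_\rho=0$ on all others.

A readable sample has no distances in $(\rho,2\rho]$. It therefore consists of $k$ clusters of diameter at most $\rho$, say of sizes $n_1,\dots,n_k$. Each pair of clusters contributes to a single group, and there are as many groups as pairs. Hence the multisets $\{n_in_j\}$ and $\{p_ip_j\}$ agree.

Every product $n_in_j$ thus has two prime factors. Since $k\ge3$, every $n_i$ is prime. Multiplying over all pairs gives $\prod_in_i=\prod_ip_i$, so the cluster sizes are exactly the $p_i$. Conversely, clusters of these sizes and of diameter at most $\rho$ are readable whenever a choice of representatives has its distance matrix within $2\rho$ of $\operatorname{supp}\Psi$.

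Small balls in $X$ are uniformly close to Euclidean balls. Summing over the ways to assign sample indices to clusters, we obtain
$$\lim_{\rho\to0}\rho^{-m(N_k-k)}\,\mathbb E\Psi_\rho=c_{m,k}\,(\operatorname{vol}X)^{k-N_k}\;\mathbb E\,\Psi\big((d(x_i,x_j))_{i,j\le k}\big),$$
where $c_{m,k}>0$ depends only on $m$ and $k$. The volume is determined by $\overline\Lambda_2(X)$, through the probability of very short distances. This proves the claim.

Since $N_k=O(k^2\log k)$, we may take $k\ge c(N/\log N)^{1/2}$. The first statement of the theorem therefore follows from the second, which we now prove.

**Step 2: landmarks give coordinates.** Let $a=(a_1,\dots,a_n)$ be a $\delta$-dense tuple in either manifold, with $\delta\le1/20$. Put $\Phi_a(x)=(d(x,a_i))_i$, and use the sup norm on $\mathbb R^n$. We claim that
$$\tfrac12d(x,y)\le|\Phi_a(x)-\Phi_a(y)|\le d(x,y).\tag{4}$$
The upper bound is the triangle inequality. If $d(x,y)\ge4\delta$, the lower bound follows by using a landmark within $\delta$ of $x$.

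Otherwise, extend the geodesic from $y$ to $x$ by a further $1/4$, to a point $z$. Choose a landmark $p$ within $\delta$ of $z$. For $w$ on the segment from $x$ to $y$, Rauch comparison gives $|\exp_w^{-1}p-\exp_w^{-1}z|\le2\delta$, while $|\exp_w^{-1}z|\ge1/4$. The angle between these two vectors is therefore less than $\pi/3$. Hence $d(\cdot,p)$ increases at rate at least $1/2$ along the segment, which proves (4).

**Step 3: the space of landmark tuples.** Let $n(\delta)$ be the largest size of a subset of $X$ or of $Y$ with all pairwise distances at least $\delta$. On $[1/40,1/20]$, this function is nonincreasing and bounded by a constant $n_0$. So it takes a constant value $n$ on some subinterval $[\delta,\delta+\xi]$ with $\xi=1/(40n_0)$.

Let $\Omega_0\subset X^n$ and $\Omega_1\subset Y^n$ be the sets of $\delta$-separated tuples, each carrying half of the product measure. By maximality of $n$, all these tuples are $\delta$-dense. Let $\omega_*$ be a $(\delta+\xi)$-separated $n$-tuple in one of the manifolds, and let $J_0$ consist of the functions $d(a_i,a_j)/R$.

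Fix a small $\epsilon>0$. Let $\beta:\mathbb R\to[0,1]$ be $(1/\epsilon)$-Lipschitz, equal to 1 on $[-\epsilon,\epsilon]$ and zero outside $[-2\epsilon,2\epsilon]$. Let $\mathcal F$ consist of $J_0$ and the functions
$$f_{u,u',r}(a)=c_1\epsilon^{-2m}\iint\beta(|\Phi_a(x)-u|)\,\beta(|\Phi_a(x')-u'|)\,\beta(d(x,x')-r)\,d\mu(x)\,d\mu(x'),$$
for $u,u'\in\mathbb R^n$ and $r\in\mathbb R$.

By (4), each of the first two factors is supported on a set of diameter at most $8\epsilon$. We can therefore choose the constant $c_1$ so that $f_{u,u',r}\le1$. If $(u,u',r)=(\Phi_a(x),\Phi_a(x'),d(x,x'))$ for some $x,x'$, the integrand equals 1 on $B(x,\epsilon/2)\times B(x',\epsilon/2)$. In that case $f_{u,u',r}(a)\ge c_2$, for a constant $c_2\in(0,1]$.

**Step 4: applying the Localization Lemma.** Take $\eta=\min(c_2/2,\xi/(2R))$. Any tuple within $J_0$-distance $\eta$ of $\omega_*$ is $(\delta+\xi/2)$-separated. Move each of its landmarks by at most $\rho=c\,\epsilon^{2m+1}/L^2$. For small $c$, the tuple stays in the same $\Omega_i$, and each member of $\mathcal F$ changes by at most $\eta/(4L^2)$. The perturbed tuples have mass at least $c\rho^{mn}$. The mass property thus holds with $L=\lceil C\log(1/\epsilon)\rceil$.

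The integral over $\Omega_i$ of a product of at most $D$ members of $\mathcal F$ is the expectation of a function of the distance matrix of $n+2D$ independent points. The moment property therefore holds whenever $k\ge n+2D$, and so whenever $k\ge C\log^{5/2}(1/\epsilon)$.

Lemma 7 gives tuples $a$ in $X$ and $b$ in $Y$ on which all members of $\mathcal F$ differ by less than $c_2$. Consequently, for all $x,x'\in X$ there are $y,y'\in Y$ such that
$$|\Phi_a(x)-\Phi_b(y)|,\quad|\Phi_a(x')-\Phi_b(y')|,\quad|d(x,x')-d(y,y')|$$
are all at most $2\epsilon$. The same holds with $X$ and $Y$ exchanged.

The relation $\{(x,z):|\Phi_a(x)-\Phi_b(z)|\le2\epsilon\}$ is therefore a correspondence. Suppose that it contains $(x,z)$ and $(x',z')$, and choose $y,y'$ as above. By (4), we have $d(y,z)\le8\epsilon$ and $d(y',z')\le8\epsilon$. The distortion is at most $18\epsilon$, so $d_{GH}(X,Y)\le9\epsilon$.

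Taking $\epsilon=\exp(-ck^{2/5})$ proves the theorem for large $k$. Small values of $k$ are covered by the diameter bound. ∎

## Appendix E. Proofs for Section 5.6

Both examples lie on the unit circle in a coordinate plane. A density $f$ is taken with respect to $d\vartheta/2\pi$. The law of $k$ points modulo rotation is determined by the products $\prod_{i=1}^k\hat f(n_i)$ with $\sum_in_i=0$.

### E.1 Proof of Proposition 15

Let $\mu$ and $\nu$ have densities $1+\frac14\cos\vartheta\pm\frac14\cos k\vartheta$. If $k$ frequencies from $\{0,\pm1,\pm k\}$ sum to zero, then $k$ and $-k$ occur equally often, since any imbalance would need at least $k+1$ terms. The sign therefore cancels, and $\delta_k(\mu,\nu)=0$.

Both measures have mean $(1/8,0)$. The distance $r$ from the mean satisfies $\cos\vartheta=u(r)$, where $u(r)=65/16-4r^2$. Define
$$\psi(r)=\frac{(1-u(r)^2)\,T_k(u(r))}k\quad\text{when }|u(r)|\le1,$$
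and $\psi(r)=0$ otherwise. Since $(1-u^2)|T_k'(u)|\le k$ and $|u'(r)|\le9$ in this range, $\psi$ is 18-Lipschitz.

The functional $\mu\mapsto\int\psi(|x-\operatorname{mean}\mu|)\,d\mu$ is thus invariant under isometries and 36-Lipschitz for $W_1$. Its values at $\mu$ and $\nu$ differ by
$$\frac1{2k}\int\sin^2\vartheta\,\cos^2k\vartheta\,\frac{d\vartheta}{2\pi}=\frac1{8k}.\qquad∎$$

### E.2 Proof of Proposition 16

Let $B=2k+16$ and $M=2000B^2$. Let $\mu$ and $\nu$ be the Riesz products with densities
$$\prod_{j=1}^M\big(1\pm\cos B^j\vartheta\big).$$
Their frequencies have unique representations $\sum_je_jB^j$ with $e_j\in\{0,\pm1\}$. If $k$ such frequencies sum to zero, the digits cancel separately in each position, because $B>2k$. The number of nonzero digits is then even, so the signs cancel and $\delta_k(\mu,\nu)=0$.

Suppose that some isometry $gy=R(y+w)$ and some coupling have $\Pr(|x-gy|\le\epsilon)\ge1/2$. The density of $\nu$ has period $2\pi/B$, so each arc of length 1 has mass at most $1/(2\pi)+1/B<1/4$. There are therefore three points $y$ of the circle, at mutual arc distance at least $1/2$, with $\big||y+w|-1\big|\le\epsilon$. Subtracting the corresponding expressions for $|y+w|^2$ gives $|w|\le C\epsilon$. Hence
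$$\Pr(|x-Ry|\le C\epsilon)\ge1/2.\tag{5}$$

Since $\nu$ is symmetric under reflection, $R\nu$ is a rotation of $\nu$ by some angle $t$. The mean of $e^{iB^j\vartheta}$ is $1/2$ under $\mu$ and $z_j/2$ under $R\nu$, where $z_j=-e^{iB^jt}$.

As $B$ is even, $z_{j+1}=-z_j^B$. So $|1-z_j|<1/B$ forces $|1-z_{j+1}|>1$, and
$$V=\sum_j|1-z_j|^2\ge\frac M{2B^2}=1000.$$
Consider the function
$$S(\vartheta)=\sum_j\operatorname{Re}\big((1-\bar z_j)e^{iB^j\vartheta}\big).$$
Its means under $\mu$ and $R\nu$ differ by $V/2$. Its summands are uncorrelated under each measure, by uniqueness of the frequency representations, so both variances are at most $V$. By Chebyshev's inequality, with probability at least $1-128/V>0.87$ we have
$$S(x)-S(Ry)\ge V/4\ge250.$$
But $S$ is $CB^M$-Lipschitz on the circle. This contradicts (5) once $\epsilon\le cB^{-M}$, which holds for $\epsilon=\exp(-Ck^2\log k)$. ∎
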